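\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{eg}{Example}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Num}{\#\mathrm{Classes}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceiling}[1]{\lceil #1 \rceil}

\begin{document}
\title[The largest class under the Chinese relation]{The Largest Equivalence
Class of Permutations under the Chinese Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moves $123\leftrightarrow132\leftrightarrow213$ on adjacent entries split
$S_n$ into classes of odd size, one for each involution. Linton, Propp, Roby
and West left open the problem of finding a recurrence for the size of the
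class of the identity when $n$ is even. We show that this class, which is the
largest, has $n!\exp(-(\theta+o(1))\log^2n)$ elements, where $\theta$ is the
persistence exponent of the Ornstein--Uhlenbeck sheet, and that
$1/8\le\theta\le75/256$. It follows that no linear recurrence with polynomial
coefficients exists, and that the exponential generating function satisfies no
algebraic differential equation. The same method proves a conjecture of Christo
and Michelen on comparability in the Bruhat order. We also give a closed form
for the generating function of the number of classes under
$123\leftrightarrow132$.
\end{abstract}

\maketitle

\section{Introduction and motivation}\label{sec:int}

We study the equivalence relation on $S_n$ under which three adjacent entries
in one of the relative orders $123$, $132$, $213$ may be rearranged into either
of the other two. For instance, with the entries about to be rearranged shown
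in \textbf{bold},
\[
\mathbf{123}45\rightarrow 2\mathbf{134}5\rightarrow 23\mathbf{145}
\rightarrow 23154 ,
\]
so $23154$ is equivalent to the identity.

This relation belongs to a family introduced by Linton, Propp, Roby and
West~\cite{LPRW}. Given a set partition $P$ of $S_3$, a \emph{move} rearranges
three adjacent entries so that their pattern stays in the same block of $P$.
Write $\Eq(\pi,P)$ for the set of permutations reachable from $\pi$ by moves,
$\Num(n,P)$ for the number of classes in $S_n$, and $\iota_n$ for the identity.
We keep their names for the partitions, omitting singleton blocks:
\[
P_1=\big\{\{123,132\}\big\},\qquad P_3=\big\{\{123,132,213\}\big\}.
\]
For each relation they ask for (A) the number of classes, (B) the size of the
class of $\iota_n$, and (C) a description of that class.

Up to reversal, $P_3$ is the defining relation of the \emph{Chinese monoid} of
Cassaigne, Espie, Krob, Novelli and Hivert~\cite{Chinese}. Theorem~13
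of~\cite{LPRW}, which reproves two results of~\cite{Chinese}, says that the
classes are equinumerous with involutions and that each has odd size. Much less
is known about question (B), that is, about the numbers
\[
h_n=\#\Eq(\iota_n,P_3)=3,\ 7,\ 35,\ 135,\ 945,\ 5193,\ 46737,\ \dots
\qquad(n\ge3)
\]
\cite[A212417]{OEIS}. One has $h_n=nh_{n-1}$ for odd $n$
\cite[Cor.~4.3]{Chinese}, and a recurrence for even $n$ is listed as open at
the end of \cite[\S3]{LPRW}. Pierrot, Rossin and West~\cite{PRW},
Kuszmaul~\cite{Kus13,Kus14}, and Kuszmaul and Zhou~\cite{KZ} have settled most
of the other cases in~\cite{LPRW}. To our knowledge, not even the order of
growth of $h_n/n!$ was known.

Our main result is that
\begin{equation}\label{eq:main}
h_n=n!\,\exp\big(-(\theta+o(1))\log^2n\big),\qquad
\tfrac18\le\theta\le\tfrac{75}{256},
\end{equation}
for a constant $\theta$ defined in Section~\ref{sec:theta}. (Logarithms are
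natural.) No class is larger than that of the identity, so \eqref{eq:main} is
also the sharp bound on the sizes of all classes. The Knuth relation has the
same number of classes, but none of them has more than $\sqrt{n!}$ elements.
The growth rate \eqref{eq:main} is incompatible with any linear recurrence with
polynomial coefficients. Thus the recurrence for odd $n$ has no counterpart of
this kind, of any order, for even $n$.

Hamaker, Marberg and Pawlowski~\cite{HMP} identified the Chinese classes with
sets of inverse Hecke atoms, and Jaszu\'nska and Okni\'nski~\cite{JO} studied
the Chinese monoid through its maps to the bicyclic monoid. The combinatorial
facts of Section~\ref{sec:ballot} can be extracted from this work, although we
prove them directly. They show that $h_n$ counts the permutations lying below
their own complement in the Bruhat order.

The closest work in method is that of Christo and Michelen~\cite{CM}. Answering
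a question of Hammett and Pittel~\cite{HP}, they showed that two
\emph{independent} random permutations are comparable in the Bruhat order with
probability $\exp(-\Theta(\log^2n))$, and they conjectured the constant. From
them we take the idea of treating such a condition as a two-parameter
persistence problem, using strong approximation and a correlation inequality
over geometrically growing boxes. To obtain the exact constant we approximate
on essentially the whole domain and apply a Gaussian decoupling inequality.
This also proves their conjecture. For the Brownian sheet itself, the order of
magnitude is due to Cs\'aki, Khoshnevisan and Shi~\cite{CKS}, and the existence
of the exponent to Molchan~\cite{Mol06,Mol22}.

Figure~\ref{fig:sum} compares our results with what was known.

\begin{figure}[h]
\caption{Summary of results}\label{fig:sum}
\medskip
\begin{small}
\begin{tabular}{|p{3.3cm}|p{4.3cm}|p{6.3cm}|}
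\hline
Quantity & Earlier work & This paper\\ \hline
$h_n$ & odd; $h_n=nh_{n-1}$ for odd $n$ &
$n!\exp(-(\theta+o(1))\log^2n)$, with $1/8\le\theta\le75/256$
(Theorems~\ref{thm:bounds}, \ref{thm:main})\\ \hline
Recurrence for $h_{2m}$ & open &
none that is linear with polynomial coefficients
(Corollary~\ref{cor:norec})\\ \hline
Bruhat comparability & $\exp(-\Theta(\log^2n))$ \cite{CM} &
$\exp(-(2\theta+o(1))\log^2n)$ (Theorem~\ref{thm:bruhat})\\ \hline
$\Num(n,P_1)$ & classes described and counted in \cite{KZ} &
closed-form generating function (Theorem~\ref{thm:P1})\\ \hline
\end{tabular}
\end{small}
\end{figure}

Throughout, $[S]$ is $1$ if the statement $S$ holds and $0$ otherwise. The
letters $c,C$ denote positive absolute constants, which may change from line to
line.

\section{Ballot conditions}\label{sec:ballot}

In this section all classes are $P_3$-classes. For $0\le a<b\le n+1$, give the
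letter $x$ the \emph{$(a,b)$-weight} $[x\le a]-[x\ge b]$. A permutation is
\emph{$(a,b)$-ballot} if each of its prefixes has nonnegative total weight.

\begin{propo}\label{propo:inv}
Moves preserve the property of being $(a,b)$-ballot.
\end{propo}
\begin{proof}
Letters $x<y<z$ have weights $u\ge v\ge w$ in $\{1,0,-1\}$. It suffices to show
that in each of the orders $uvw$, $vuw$, $uwv$ the least partial sum (the empty
one included) is $\min(0,u+v+w)$. For $uvw$ this holds by concavity. The only
new partial sum of $vuw$ is $v$; if it is negative then $v=w=-1$, so
$u+v+w\le v$. The only new partial sum of $uwv$ is $u+w$; if it is negative
then $v\le u\le0$, so $u+v+w\le u+w$.
\end{proof}

\begin{propo}\label{propo:ballot}
(a) A permutation lies in $\Eq(\iota_n,P_3)$ if and only if it is
$(k,n+1-k)$-ballot for every $k\le n/2$.

(b) Every class in $S_n$ has at most $h_n$ elements.
\end{propo}
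\begin{proof}
We use the normal form from \cite{Chinese,LPRW}. Unless the largest letter is
in position 1, the moves $123\to132$ and $213\to132$ bring it to position 2.
Repeat with the letters to its right. This shows that every class contains a
concatenation of blocks, each a single letter or an increasing pair, whose
maxima decrease from left to right. One such word is
$\kappa=1,n,2,n-1,\dots$.

Let $\mathcal C$ be a class not containing $\kappa$, and let
$\sigma\in\mathcal C$ be in normal form. Take $j\ge0$ maximal such that
$\sigma$ begins with the blocks $(1,n),\dots,(j,n+1-j)$. Then $n-2j\ge2$. The
next block is either a pair $(m,n-j)$ or the single letter $n-j$; in the latter
case put $m=n-j$. In both cases $m\ge j+2$. By inspection of $\sigma$ and
Proposition~\ref{propo:inv}, every $\pi\in\mathcal C$ is
\begin{itemize}
\item[(i)] $(j,n+1-j)$-ballot,
\item[(ii)] not $(m-1,n-j)$-ballot, and
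\item[(iii)] $(m,n-j)$-ballot, if $m<n-j$.
\end{itemize}
By (ii), $\pi$ is not $(j+1,n-j)$-ballot. So every permutation satisfying the
conditions in (a), in particular $\iota_n$, is equivalent to $\kappa$. Together
with Proposition~\ref{propo:inv} this proves (a).

For (b), take $\pi\in\mathcal C$ and a prefix of $\pi$ of negative
$(m-1,n-j)$-weight. By (i), this prefix contains $n-j$ and none of
$j+1,\dots,m-1$. It contains $m$, either because $m=n-j$ or by (iii). Hence $m$
precedes $m-1$ in every member of $\mathcal C$. No move within $\mathcal C$
involves both letters, since the three letters of a move can always be sorted.
Exchanging the values $m$ and $m-1$ therefore carries moves to moves, and it
injects $\mathcal C$ into a single class whose least number of inversions is
smaller. This step can be repeated until we reach the class of the identity.
\end{proof}

\begin{eg}
In $S_4$ the conditions say that $1$ precedes $4$, and that no prefix has more
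letters from $\{3,4\}$ than from $\{1,2\}$. The solutions are $1234$, $1243$,
$1324$, $1423$, $2134$, $2143$ and $2314$, so $h_4=7$.
\end{eg}

\section{The persistence exponent}\label{sec:theta}

The \emph{Ornstein--Uhlenbeck sheet} is the continuous stationary centred
Gaussian field $X$ on $\mathbb R^2$ with
\[
\E\,X(a,b)X(a',b')=e^{-|a-a'|/2}\,e^{-|b-b'|/2}.
\]
Put
\[
q(L)=\Pb\big(X\ge0\text{ on }[0,L]^2\big),\qquad
\theta_L=-\frac{\log q(L)}{L^2},\qquad \theta=\lim_{L\to\infty}\theta_L .
\]
We need a version of Molchan's limit theorem that tolerates discrete index sets
and small changes of level. Its proof also shows that the limit $\theta$
exists.

Our tool is an inequality of Chen, Dafnis and Paouris
\cite[Theorem~1(i)]{CDP}. Let $\xi_1,\dots,\xi_N$ be jointly Gaussian centred
random vectors with joint covariance matrix $\Sigma$, and let $\Delta$ be the
block-diagonal part of $\Sigma$. If $\Sigma\le p\Delta$ as quadratic forms,
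then for all Borel sets $A_i$,
\begin{equation}\label{eq:CDP}
\Pb(\xi_i\in A_i\text{ for all }i)\le\prod_i\Pb(\xi_i\in A_i)^{1/p}.
\end{equation}

\begin{propo}\label{propo:dec}
Let $(I_r)$ and $(J_s)$ be finite families of compact intervals or points, the
members of each family being at mutual distance at least $G>0$. Let the event
$E_{rs}$ depend on the values of $X$ at finitely many points of
$I_r\times J_s$. Then
\[
\Pb\Big(\bigcap E_{rs}\Big)\le\prod\Pb(E_{rs})^{\tanh^2(G/4)} .
\]
If there is only one $J_s$, the exponent may be replaced by $\tanh(G/4)$.
\end{propo}
\begin{proof}
Number the $I_r$ from left to right, and let $O$ be the Gaussian process on
$\mathbb R$ with covariance $e^{-|a-a'|/2}$. Let $\zeta_r$ be a linear
combination of values of $O$ on $I_r$. For $r<r'$, let $x$ be the right end of
$I_r$ and $x'$ the left end of $I_{r'}$. The form of the covariance gives
\[
\Cov(\zeta_r,\zeta_{r'})
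=\Cov(\zeta_r,O(x))\,e^{-(x'-x)/2}\,\Cov(O(x'),\zeta_{r'}).
\]
So the correlation of $\zeta_r$ and $\zeta_{r'}$ is at most $e^{-(r'-r)G/2}$ in
absolute value. Hence $\Var\sum\zeta_r\le p\sum\Var\zeta_r$, where
$p=\sum_{d\in\mathbb Z}e^{-|d|G/2}=\coth(G/4)$.

We may enlarge the set of points involved to a product grid. The covariance
matrix of $X$ on it is a Kronecker product $\Sigma_1\otimes\Sigma_2$, and we
have just shown that $\Sigma_i\le p\Delta_i$. Thus
$\Sigma_1\otimes\Sigma_2\le p^2\,\Delta_1\otimes\Delta_2$, and \eqref{eq:CDP}
applies. With only one $J_s$ we have $\Sigma_2=\Delta_2$, which saves a factor
$p$.
\end{proof}

Let $\Omega$ be a convex polygon of area $|\Omega|>0$. We say that sets
$\Gamma_\ell\subseteq\ell\Omega$ \emph{fill} $\ell\Omega$ as $\ell\to\infty$
if, for each compact $\Omega'$ in the interior of $\Omega$, the greatest
distance from a point of $\ell\Omega'$ to $\Gamma_\ell$ tends to $0$.

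\begin{propo}\label{propo:fill}
The limit $\theta$ exists and is finite. If $\Gamma_\ell$ fills $\ell\Omega$
and $\delta_\ell\to0$, then
\[
\log\Pb(X\ge\delta_\ell\text{ on }\Gamma_\ell)=-(\theta|\Omega|+o(1))\,\ell^2 .
\]
\end{propo}
\begin{proof}
Write the left side as $-\Lambda_\ell\,\ell^2$. Fix $L$, and let $M$ be the
minimum of $X$ on $[0,L]^2$. On this square $X(a,b)$ is the sum of
$e^{-(a+b)/2}X(0,0)$ and a field independent of $X(0,0)$. Given that field, $M$
is a strictly increasing unbounded function of $X(0,0)$. So $M$ has no atoms,
and $q(L)>0$.

Cover $\ell\Omega$ by $(|\Omega|+o(1))\ell^2/L^2$ translates of $[0,L]^2$. On
each of them, $X\ge\delta_\ell$ with probability $q(L)+o(1)$. All covariances
are positive, so by Slepian's inequality the probability that this happens on
every square is at least the product. Hence
$\limsup\Lambda_\ell\le|\Omega|\,\theta_L$.

For the opposite bound put $G=\sqrt L$ and $I_r=r(L+G)+[0,L]$, and let
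$\Omega'$ be a convex polygon in the interior of $\Omega$. Then $\ell\Omega'$
contains $(|\Omega'|+o(1))\ell^2/(L+G)^2$ of the squares $I_r\times I_s$. Each
of these has a finite $\eta_\ell$-dense subset lying in $\Gamma_\ell$, where
$\eta_\ell\to0$. Let $\omega$ be the modulus of continuity of $X$ on $[0,L]^2$.
By stationarity, the probability that $X\ge\delta_\ell$ on one such subset is
at most $\Pb(M+\omega(\eta_\ell)\ge\delta_\ell)$, which tends to $q(L)$.
Proposition~\ref{propo:dec} now gives
\[
\liminf\Lambda_\ell\ge
|\Omega'|\,\theta_L\,\frac{L^2}{(L+G)^2}\tanh^2(G/4).
\]
Letting $\Omega'$ increase to $\Omega$ and then $L\to\infty$, we obtain
\[
|\Omega|\limsup_{L\to\infty}\theta_L\le\liminf\Lambda_\ell
\le\limsup\Lambda_\ell\le|\Omega|\inf_L\theta_L ,
\]
which proves both assertions.
\end{proof}

\begin{theorem}\label{thm:bounds}
$1/8\le\theta\le75/256$.
\end{theorem}
\begin{proof}
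Put $T=e^L$ and $B_a(s)=\sqrt s\,X(a,\log s)$. Each $B_a$ is a standard
Brownian motion on $[0,T]$. Let $\mathcal W$ be the set of paths that are
nonnegative on $[1,T]$, so that
$q(L)=\Pb(B_a\in\mathcal W\text{ for all }a\in[0,L])$.

\textit{Stage 1: The lower bound.} By the arcsine law,
$\Pb(B_a\in\mathcal W)=\frac1\pi\arcsin(e^{-L/2})\le e^{-L/2}$. Choose at least
$L/G$ values of $a$ in $[0,L]$, spaced $G$ apart. Apply the last part of
Proposition~\ref{propo:dec} to finer and finer finite subsets of $J=[0,L]$.
This gives
\[
q(L)\le\exp\Big(-\frac{L^2}{2G}\tanh(G/4)\Big),
\]
and letting $G\to0$ yields $q(L)\le e^{-L^2/8}$.

\textit{Stage 2: A variational inequality.} We use the Rayleigh--Ritz
principle, with standard facts on Wiener space from \cite[Ch.~1]{Nua}. The
process $a\mapsto B_a$ is the stationary Ornstein--Uhlenbeck process on that
space. Its transition operator $Q_t$ multiplies the $k$th Wiener chaos by
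$e^{-kt/2}$. Let $f\ge0$ vanish off $\mathcal W$ and satisfy $\|f\|_2=1$.
Suppose that $f$ has all moments and has finite energy
$\mathcal E=\E\int_0^T(D_uf)^2\,du$, where $D$ is the Malliavin derivative. The
chaos expansion gives $\langle f,Q_tf\rangle\ge1-t\mathcal E/2$. The operator
$S=1_{\mathcal W}Q_{L/N}1_{\mathcal W}$ is positive semidefinite, so for large
$N$ Jensen's inequality gives
\begin{multline*}
\E\big(f(B_0)f(B_L)\,[B_{jL/N}\in\mathcal W\text{ for }0\le j\le N]\big)\\
=\langle f,S^Nf\rangle\ge\langle f,Sf\rangle^N
\ge\Big(1-\frac{L\mathcal E}{2N}\Big)^N .
\end{multline*}
Let $N\to\infty$ through powers of 2 and apply H\"older's inequality. For every
$r>2$ we get
\begin{equation}\label{eq:var}
\|f\|_r^2\;q(L)^{1-2/r}\ge e^{-L\mathcal E/2}.
\end{equation}

\textit{Stage 3: A trial function.} For paths $B$ that are positive on $[1,T]$
put
\[
\rho(B)=c_0\big(B(1)B(T)\big)^{5/2}
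\exp\Big(-\frac{15}8\int_1^TB(s)^{-2}\,ds\Big),
\]
and put $\rho=0$ for all other paths. By Girsanov's theorem, for a suitable
$c_0$ independent of $T$, $\rho$ is a probability density under which the path
on $[1,T]$ is distributed as the norm $R$ of a six-dimensional Brownian motion
started at the origin \cite[Ch.~XI]{RY}. Where $\rho>0$,
\begin{equation}\label{eq:score}
D_u\log\rho=\frac{5\,[u\le1]}{2B(1)}+\frac5{2B(T)}
+\frac{15}4\int_{\max(u,1)}^TB(s)^{-3}\,ds .
\end{equation}
The generator $\frac12\partial_x^2+\frac5{2x}\partial_x$ of $R$ sends $x^{-1}$
to $-\frac32x^{-3}$ and $x^{-2}$ to $-2x^{-4}$. So for $R$ started at $x$ we
have $\E\int_0^\infty R^{-3}\le\frac2{3x}$ and
$\E\int_0^\infty R^{-4}\le\frac1{2x^2}$. By the Markov property,
\[
\E\Big(\int_u^\infty R^{-3}\Big)^2\le\frac43\,\E\int_u^\infty R^{-4}
\le\frac23\,\E R(u)^{-2}=\frac1{6u}.
\]
The first two terms of \eqref{eq:score} have bounded norm in
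$L^2(\rho\,d\Pb\times du)$. Since $(15/4)^2/6=75/32$, Minkowski's inequality
gives
\[
\mathcal I:=\E\Big(\rho\int_0^T(D_u\log\rho)^2\,du\Big)
\le\frac{75}{32}L+O(\sqrt L).
\]

Let $\chi$ be the continuous function that is $0$ below $\varepsilon$, is $1$
above $2\varepsilon$, and is linear in between. Put
$f_\varepsilon=\sqrt\rho\;\chi(\min_{[1,T]}B)$. This function is Lipschitz on
balls of the uniform norm, with polynomially growing constants, so it has
finite energy. The square root of that energy is at most
\[
\tfrac12\sqrt{\mathcal I}
+\varepsilon^{-1}\sqrt T\;\Pb\big(\min\nolimits_{[1,T]}R\le2\varepsilon\big)^{1/2}.
\]
The last probability is at most $\E(2\varepsilon/R(1))^4=O(\varepsilon^4)$, by
the formula for the probability of hitting a ball in $\mathbb R^6$. Moreover
$\|f_\varepsilon\|_2\to1$ as $\varepsilon\to0$, and
$\|f_\varepsilon\|_r=O_r(T^{5/8})$. Apply \eqref{eq:var} to
$f_\varepsilon/\|f_\varepsilon\|_2$ and let $\varepsilon\to0$ to obtain
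\[
(1-2/r)\log q(L)\ge-L\mathcal I/8-O_r(L).
\]
Letting $L\to\infty$ and then $r\to\infty$ gives $\theta\le75/256$.
\end{proof}

\section{The size of the class of the identity}\label{sec:main}

We pass from permutations to the field $X$ by the theorem of Koml\'os, Major
and Tusn\'ady \cite[Theorem~4]{KMT}; a detailed proof is in~\cite{CL}. Let
$U_1,\dots,U_N$ be independent and uniform on $[0,1]$, and put
$\alpha(k,t)=\sum_{i\le k}([U_i\le t]-t)$. The theorem couples $\alpha$ with a
centred Gaussian field $\mathcal K$ of covariance
$\min(k,k')(\min(t,t')-tt')$ so that, for $N\ge2$ and all $x>0$,
\begin{equation}\label{eq:KMT}
\Pb\Big(\max_{k\le N}\sup_t|\alpha(k,t)-\mathcal K(k,t)|
>(C\log N+x)\log N\Big)\le Ce^{-cx}.
\end{equation}

For $0<t<1$ write $v(t)=t(1-t)$ and $\lambda(t)=\log\frac t{1-t}$. Then
\begin{equation}\label{eq:logit}
\frac{\min(t,t')-tt'}{\sqrt{v(t)v(t')}}=e^{-|\lambda(t)-\lambda(t')|/2},
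\qquad \tfrac14e^{-|\lambda(t)|}\le v(t)\le e^{-|\lambda(t)|}.
\end{equation}

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
\max_{\pi\in S_n}\#\Eq(\pi,P_3)=\#\Eq(\iota_n,P_3)
=n!\,\exp\big(-(\theta+o(1))\log^2n\big).
\]
\end{theorem}
\begin{proof}
The first equality is Proposition~\ref{propo:ballot}(b). Let $m=\floor{n/2}$
and $\ell=\log m$. Place the letters $1,\dots,n$ at independent uniform points
of $[0,1]$. Reading them from left to right gives a uniformly random
permutation. For $i\le m$ let $U_i$ be the location of $i$ and $V_i$ that of
$n+1-i$, and continue both as infinite independent uniform sequences. Put
\[
Z(k,t)=\sum_{i\le k}\big([U_i\le t]-[V_i\le t]\big).
\]
By Proposition~\ref{propo:ballot}(a),
\begin{equation}\label{eq:prob}
h_n/n!=\Pb\big(Z(k,t)\ge0\text{ for all }1\le k\le m,\ 0<t<1\big).
\end{equation}
(The right side depends only on $m$, which explains the recurrence for odd
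$n$.) Call the set of pairs $(k,t)$ in \eqref{eq:prob} with
$kv(t)\ge\ell^{10}$ the \emph{bulk}, and the set of remaining pairs the
\emph{margin}.

Every event of the form $\{Z\ge0\text{ on }S\}$ is decreasing in each $U_i$ and
increasing in each $V_i$. By Harris's inequality, an intersection of such
events has probability at least the product of their probabilities. In
particular,
\[
\Pb(Z\ge0\text{ on the bulk})\,\Pb(Z\ge0\text{ on the margin})
\le h_n/n!\le\Pb(Z\ge0\text{ on the bulk}).
\]
In Stage~1 we show that the bulk has probability $e^{-(\theta+o(1))\ell^2}$. In
Stages~2 and~3 we show that the margin has probability $e^{-O(\ell\log\ell)}$.
Since $\ell=\log n+O(1)$, this will prove the theorem.

\textit{Stage 1: The bulk.} Apply \eqref{eq:KMT} with $N=m$ and $x=\ell^3$ to
the $U_i$ and, independently, to the $V_i$, obtaining fields $\mathcal K$ and
$\mathcal K'$. Outside an event of probability $O(e^{-c\ell^3})$,
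\[
\frac{Z(k,t)}{\sqrt{2kv(t)}}
=\frac{\mathcal K(k,t)-\mathcal K'(k,t)}{\sqrt{2kv(t)}}+O(1/\ell)
\]
uniformly on the bulk. By \eqref{eq:logit}, the Gaussian field on the right has
the law of $X(\log k,\lambda(t))$. Let $\Gamma_\ell$ be the image of the bulk
under $(k,t)\mapsto(\log k,\lambda(t))$. Then $\Pb(Z\ge0\text{ on the bulk})$
lies between
\[
\Pb(X\ge C/\ell\text{ on }\Gamma_\ell)-Ce^{-c\ell^3}\quad\text{and}\quad
\Pb(X\ge-C/\ell\text{ on }\Gamma_\ell)+Ce^{-c\ell^3}.
\]
Let $\Omega$ be the triangle $|b|\le a\le1$, which has area 1. By
\eqref{eq:logit}, $\Gamma_\ell$ lies in $\ell\Omega$ and contains every point
$(\log k,b)$ with $k\le m$ and $|b|\le\log k-10\log\ell-2$. So it fills
$\ell\Omega$, and by Proposition~\ref{propo:fill} both bounds equal
$e^{-(\theta+o(1))\ell^2}$.

\textit{Stage 2: One small box.} We use three properties of $Z$.
\begin{itemize}
\item[(Z1)] $\E\sup_{k\le K,\,t\le s}Z(k,t)^2\le C_1Ks$ for $s\le3/4$, where
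$C_1$ is an absolute constant.
\item[(Z2)] The process $Z(K+k,t)-Z(K,t)$, indexed by $(k,t)$, has the law of
$Z(k,t)$. The process $Z(K,s+t)-Z(K,s)$, indexed by $t\le1-s$, has the law of
$Z(K,t)$.
\item[(Z3)] For $s\le1/2$, the variable $Z(K,s)$ has mean 0 and variance at
least $Ks/2$, and it is asymptotically normal as $Ks\to\infty$.
\end{itemize}
The last two are immediate, since $Z(K,s)$ is a sum of bounded independent
terms and has variance $2Kv(s)$. For (Z1), observe that $Z(K,t)/(1-t)$ is a
martingale in $t$, and that $\sup_{t\le s}|Z(k,t)|$ is a submartingale in $k$.
Two applications of Doob's inequality give the bound
$16\cdot2Kv(s)/(1-s)^2\le128Ks$.

We claim that there are constants $\varepsilon\in(0,1/4]$ and $A\ge1$ such
that, for all integers $K$ and all $s\le1/2$ with $Ks\ge A$,
\begin{equation}\label{eq:box}
\Pb\big(Z\ge0\text{ on }[K,(1+\varepsilon)K]\times[s,(1+\varepsilon)s]\big)
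\ge1/4 .
\end{equation}
Let $F$ be the maximum of $|Z(k,t)-Z(K,s)|$ on this box. Split this difference
at $Z(K,t)$. Then (Z1) and (Z2) give $\E F^2\le5C_1\varepsilon Ks$, so
$\Pb(F>\frac14\sqrt{Ks})\le80C_1\varepsilon$. Choose $\varepsilon$ to make this
at most $1/12$. A standard normal variable exceeds $\sqrt2/4$ with probability
more than $0.36$. So by (Z3), $\Pb(Z(K,s)\ge\frac14\sqrt{Ks})\ge1/3$ once $A$
is large enough. This proves \eqref{eq:box}.

\textit{Stage 3: The margin.} The substitution
$(U_i,V_i)\mapsto(1-V_i,1-U_i)$ interchanges the conditions for $t\le1/2$ and
$t\ge1/2$. By Harris's inequality it is therefore enough to treat the pairs
with $k\le m$, $t\le1/2$ and $kt\le2\ell^{10}$.

On the pairs with $kt<2A$ we have $Z\ge0$ as soon as $V_i>\min(2A/i,1/2)$ for
every $i\le m$. Since $1-x\ge e^{-2x}$ for $0\le x\le1/2$, this has probability
at least $e^{-4A(1+\ell)}$.

For the other pairs put $K_0=1$, $K_{i+1}=\floor{(1+\varepsilon)K_i}+1$ and
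$s_j=\frac12(1+\varepsilon)^{-j}$. Each such pair lies in a box as in
\eqref{eq:box} whose corner $(K_i,s_j)$ satisfies $K_i\le m$ and
$A\le K_is_j\le2\ell^{10}$. There are $O(\ell)$ possible values of $i$, and for
each of them $O(\log\ell)$ possible values of $j$. By \eqref{eq:box} and
Harris's inequality, the margin has probability at least
$e^{-O(\ell\log\ell)}$.
\end{proof}

We can now address the question of a recurrence. A power series $y(x)$ is
\emph{differentially algebraic} if $\Phi(x,y,y',\dots,y^{(d)})=0$ for some
nonzero complex polynomial $\Phi$. Maillet~\cite{Mai} proved that the
coefficients of such a formal series satisfy $|y_k|\le\exp(O(k\log k))$.

\begin{cor}\label{cor:norec}
Neither $\sum h_nx^n/n!$ nor $\sum h_{2m}x^{2m}/(2m)!$ is differentially
algebraic. In particular, neither $(h_n)$ nor $(h_{2m})$ satisfies a nontrivial
linear recurrence with polynomial coefficients.
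\end{cor}
\begin{proof}
Let $H(x)=\sum p_nx^n$ be either series. By Theorems~\ref{thm:bounds}
and~\ref{thm:main}, $p_n$ decays faster than every power of $n$. So $H$ is
infinitely differentiable on the closed interval $[0,1]$, with Taylor
coefficients $y_k=\sum_n\binom nkp_n$ at $x=1$. An algebraic differential
equation for $H$ would hold on $[0,1]$, and hence would hold formally for this
Taylor series. But for large $k$ the single term $n=2^k$ gives
\[
y_k\ge(2^k/k)^k\exp\big(-0.3\,k^2\log^22\big)\ge e^{k^2/2},
\]
contrary to Maillet's theorem. Finally, a linear recurrence with polynomial
coefficients for $h_n$ or $h_{2m}$ would give one for the coefficients of the
corresponding series $H$, and so a linear differential equation for $H$.
\end{proof}

\section{Comparable pairs in the Bruhat order}\label{sec:bruhat}

Put $N_\pi(k,j)=\#\{i\le k:\pi_i\le j\}$. Then $\pi\le\tau$ in the Bruhat order
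if and only if $N_\pi\ge N_\tau$ everywhere. Let $W$ be the Brownian sheet, and
let $\psi$ be Molchan's constant, defined by
\[
\Pb\big(W\ge-1\text{ on }[0,T]^2\big)=\exp\big(-(\psi+o(1))\log^2T\big).
\]
The first assertion below is the conjecture made in \cite[\S1.1]{CM}.

\begin{theorem}\label{thm:bruhat}
For independent uniform $\pi,\tau\in S_n$,
\[
\Pb(\pi\le\tau)=\exp\big(-(\psi+o(1))\log^2n\big).
\]
Moreover $\psi=2\theta$, so $1/4\le\psi\le75/128$.
\end{theorem}
\begin{proof}
Let $\ell=\log n$, $Y=N_\pi-N_\tau$ and $\sigma(k,j)^2=n\,v(k/n)\,v(j/n)$ for
$0<k,j<n$. The bulk is now the set where $\sigma^2\ge\ell^{20}$, and the margin
is its complement. Events of the form $\{Y\ge0\text{ on }S\}$ are decreasing in
$\pi$ and increasing in $\tau$ for the Bruhat order. Such events are positively
correlated by the inequality of Johnson, Leader and Long~\cite{JLL}, applied in
each coordinate as in \cite[\S4]{CM}. So we may again treat the bulk and the
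margin separately.

\textit{Stage 1: The bulk.} Realise $\pi$ as the pattern of $U_1,\dots,U_n$,
and let $t_j$ be the $j$th smallest of these numbers. Since
$N_\pi(k,j)=kt_j+\alpha(k,t_j)$ and $j=nt_j+\alpha(n,t_j)$, we have
\[
N_\pi(k,j)-kj/n=\alpha(k,t_j)-\tfrac kn\,\alpha(n,t_j).
\]
By \eqref{eq:logit} we may write
\[
\mathcal K(k,t)-\tfrac kn\,\mathcal K(n,t)
=\sqrt{n\,v(k/n)\,v(t)}\;X'\big(\lambda(k/n),\lambda(t)\big),
\]
where $X'$ is a copy of $X$. Outside an event of probability $O(e^{-c\ell^3})$,
the following hold for all $(k,j)$ in the bulk, with $a=\lambda(k/n)$ and
$b=\lambda(j/n)$.
\begin{itemize}
\item $\sup|\alpha-\mathcal K|=O(\ell^4)$, by \eqref{eq:KMT}.
\item $|\lambda(t_j)-b|\le\ell^{-7}$, and hence
$v(t_j)/v(j/n)=1+O(\ell^{-7})$. Indeed $\min(j,n-j)\ge\ell^{20}$, so Chernoff's
bound gives failure probability $O(e^{-c\ell^6})$ for each $j$.
\item $|X'(a,b)|\le\ell^2$, and $|X'(a,b')-X'(a,b)|\le1/\ell$ whenever
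$|b'-b|\le\ell^{-7}$. Since $X'(a,\cdot)$ is a rescaled Brownian motion, the
reflection principle gives failure probability $O(e^{-c\ell^4})$ for each
$(k,j)$.
\end{itemize}
Together these give $(N_\pi(k,j)-kj/n)/\sigma(k,j)=X'(a,b)+O(1/\ell)$. Do the
same independently for $\tau$ and subtract. Then $Y/(\sqrt2\,\sigma)$ is within
$O(1/\ell)$ of a copy of $X(a,b)$ throughout the bulk.

By \eqref{eq:logit}, the image of the bulk lies in $\{|a|+|b|\le\ell\}$ and
contains all points $(\lambda(k/n),\lambda(j/n))$ with
$|a|+|b|\le\ell-20\log\ell-3$. These points have spacing $O(\ell^{-20})$. So
the image fills $\ell\Omega$, where $\Omega$ is the square $|a|+|b|\le1$ of
area 2. By Proposition~\ref{propo:fill}, the bulk has probability
$e^{-(2\theta+o(1))\ell^2}$.

\textit{Stage 2: The margin.} Reversing both permutations and exchanging them
replaces $Y(k,j)$ by $Y(n-k,j)$. Complementing and exchanging them does the
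same in $j$. So it suffices to treat $k,j\le n/2$ with $kj\le4n\ell^{20}$.

Properties (Z1)--(Z3) hold for $Z(k,j/n):=Y(k,j)$, with $K\le3n/4$ in (Z1) and
$K\le n/2$ in (Z3). Indeed, (Z2) follows from the exchangeability of positions
and of values. The variable $Y(K,J)$ is a difference of two independent
hypergeometric variables, each of variance $KJ(n-K)(n-J)/(n^2(n-1))$. Such
variables are asymptotically normal as their variance tends to infinity, which
gives (Z3). Finally, $Y(k,\cdot)/(1-k/n)$ is a vector-valued martingale in $k$,
and $Y(K,j)/(1-j/n)$ is a martingale in $j$, so Doob's inequality gives (Z1).

Hence \eqref{eq:box} holds for corners $(K,J/n)$ with $K,J\le n/2$, for
suitable $\varepsilon$ and $A$. Using the sequence $(K_i)$ in both coordinates,
we cover the pairs with $kj\ge2An$ by $O(\ell\log\ell)$ such boxes.

On the pairs with $kj<2An$ we have $Y\ge0$ as soon as $\tau_i>d_i$ for all
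$i\le n/2$, where $d_i=\floor{\min(2An/i,\,n/2)}$. The $d_i$ are weakly
decreasing, so this has probability $\prod_{i\le n/2}(1-d_i/(n-i+1))$. For
large $n$ we have $d_i/(n-i+1)\le\min(4A/i,\,3/4)$, so the product is
$e^{-O(\ell)}$. Thus the margin has probability $e^{-O(\ell\log\ell)}$, and
$\Pb(\pi\le\tau)=e^{-(2\theta+o(1))\ell^2}$.

\textit{Stage 3: The constant.} We may take
$W(x,y)=\sqrt{xy}\,X(\log x,\log y)$. Now let $\ell=\log T$. The part of
$[0,T]^2$ where $xy\ge1$ corresponds to a triangle of area $2\ell^2$. If
$W\ge-1$ on $[0,T]^2$, then $X\ge-\ell^{-1/2}$ on the part of this triangle
where $xy\ge\ell$. So $\psi\ge2\theta$ by Proposition~\ref{propo:fill}. The
part of $[0,T]^2$ where $xy\le1$ is covered by $O(\ell)$ rectangles
$[0,2^{j+1}]\times[0,2^{-j}]$. By scaling, $W\ge-1$ on each of them with the
same positive probability. Slepian's inequality and
Proposition~\ref{propo:fill} now give $\psi\le2\theta$.
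\end{proof}

\section{A single replacement}\label{sec:P1}

If the pattern $213$ is dropped from $P_3$, the answers become exact. Call a
word with distinct letters \emph{tight} if, for each $i$, its $i$th smallest
letter is among the first $2i-1$ letters. By \cite[Theorem~10]{LPRW} and its
proof, after reversal and complementation, the tight words on a given set form
one $P_1$-class. Kuszmaul and Zhou~\cite[\S3]{KZ} showed that every $P_1$-class
is a product of such classes, and used this to count the classes. Stage~1 below
restates their decomposition in the form we need. The closed form is, to our
knowledge, new.

\begin{theorem}\label{thm:P1}
Let $c_k=\frac1{k+1}\binom{2k}k$ be the $k$th Catalan number. Then
\[
\sum_{n\ge0}\Num(n,P_1)\frac{x^n}{n!}
=\Big(1-\sum_{k\ge0}(-1)^kc_k\frac{x^{2k+1}}{(2k+1)!}\Big)^{-1}.
\]
\end{theorem}
\begin{proof}
For a set $B$ of size $s\ge1$, let $\mu(B)$ be its $\ceiling{s/2}$th smallest
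element. In an ordered set partition $(B_1,\dots,B_r)$ of $\{1,\dots,n\}$, call
the junction between $B_j$ and $B_{j+1}$ \emph{closed} if
$\min B_{j+1}<\mu(B_j)$, and \emph{open} otherwise.

\textit{Stage 1: Classes correspond to partitions with all junctions closed.}
Given such a partition, consider all concatenations of tight words on
$B_1,\dots,B_r$. A tight word on $B$ begins with $\min B$, and any letter in
its last two positions is at least $\mu(B)$. So three adjacent letters which
straddle a junction never begin with their minimum, and no move applies to
them. These concatenations therefore form one class. The class determines the
partition, since the blocks are the maximal increasing runs of its unique
member with fewest inversions.

Conversely, cut a given permutation into as few tight words as possible.
Suppose a word of length $s$ on $B_j$ is followed by an open junction, and join
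it to the next word. The letter of rank $i$ in $B_{j+1}$ now has rank at least
$i+\ceiling{s/2}$ and position at most $s+2i-1$. The letters of $B_j$ keep
their positions, and their ranks do not decrease. So the joined word is tight,
contrary to minimality. Hence all junctions are closed.

\textit{Stage 2: Enumeration.} Let $g_n$ be the sum of $(-1)^r$ over the
ordered partitions of $\{1,\dots,n\}$ with all junctions open. We use the
reciprocity of Carlitz, Scoville and Vaughan~\cite{CSV}. Try to cut a nonempty
ordered partition into an initial part with only open junctions and a final
part with only closed ones, either part being allowed to be empty. This is
either impossible, or possible at exactly two adjacent places, which contribute
opposite signs. Hence $\sum g_nx^n/n!$ is the reciprocal of the series we want.

If all junctions are open, then the minima of the blocks increase. So a first
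block of size $s$ consists of the $\ceiling{s/2}$ smallest letters and any
$\floor{s/2}$ others. This gives
\[
\sum_{j+s=n}\binom{j+\floor{s/2}}{j}g_j=[n=0].
\]
Now $\sum_{s\ge0}\binom{j+\floor{s/2}}jx^s=(1+x)/(1-x^2)^{j+1}$. Hence the
ordinary series $g(y)=\sum g_ny^n$ satisfies $g\big(x/(1-x^2)\big)=1-x$.
Inverting $y=x/(1-x^2)$ gives $x=\sum_k(-1)^kc_ky^{2k+1}$. Therefore
$g(y)=1-\sum_k(-1)^kc_ky^{2k+1}$, as required.
\end{proof}

\begin{eg}
Writing $a_n=\Num(n,P_1)$, the theorem says that for $n\ge1$
\[
a_n=na_{n-1}-\tbinom n3a_{n-3}+2\tbinom n5a_{n-5}-5\tbinom n7a_{n-7}+\dotsb .
\]
For $n=3,\dots,8$ this gives $5,16,62,284,1507,9104$, the values computed
in~\cite{LPRW}.
\end{eg}

\section{Final Remarks \& Open Questions}\label{sec:open}

Theorem~\ref{thm:main} answers question (B) for $P_3$ asymptotically. It does
not give an exact formula, and Corollary~\ref{cor:norec} excludes only those
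recurrences that lead to algebraic differential equations. Several problems
remain.

\begin{enumerate}
\item Evaluate $\theta$, or narrow the interval $0.125\le\theta<0.293$. We have
no reason to think that either bound is sharp.

\item Find the second-order term of $\log(h_n/n!)$. The margin contributes
$O(\log n\log\log n)$, but our treatment of the bulk gives no rate.

\item Decide whether $h_n$ can be computed in time polynomial in $n$.

\item Count the classes under the adjacent replacement $123\leftrightarrow321$.
As far as we know, this case of question (A) is still open.
\end{enumerate}

\end{document}
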